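\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}

\DeclareMathOperator{\Inc}{Inc(\N)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title{Equivariant Polar Series and Critical Points up to Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

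\begin{document}

\begin{abstract}
The equivariant Hilbert series of a chain of ideals that is invariant under symmetric groups or increasing maps is rational. This describes the dimensions and degrees of the associated varieties. We prove a rationality theorem for their conormal varieties, which do not form an invariant chain: the generating function of all polar degrees is a rational function in two variables. More generally, this holds for the critical correspondence of any general objective function that is a sum over the columns. Consequently, generic Euclidean distance degrees are eventually exponential polynomials with integer bases, and so are the maximum likelihood degrees of column-homogeneous models. We obtain the same conclusion for Euler characteristics. An example shows that column-homogeneity cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Many families of models in algebraic statistics consist of varieties $Z_n$ of $c\times n$ matrices, where $c$ is fixed and deleting a column maps $Z_n$ into $Z_{n-1}$. Examples are matrices of bounded rank, tensors of bounded border rank, and hierarchical models in which one random variable has $n$ states. The ideals of such varieties form an invariant filtration, and so they are generated by finitely many orbits \cite{Cohen, AH, HS}. Nagel and R\"omer \cite{NR} proved that the Hilbert series of the members of a graded invariant filtration sum to a rational function. They deduced that the dimension is eventually linear in $n$ and determined the growth of the degree. For a second proof and an extension to modules, see \cite{KLS} and \cite{Nagel}.

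The algebraic complexity of fitting a model to data is measured by other numbers. The maximum likelihood degree \cite{CHKS, HuS} counts the critical points of a likelihood function, and the Euclidean distance degree \cite{DHOST} counts those of a squared distance. For a general metric the latter is the sum of the polar degrees, of which the ordinary degree is one. The dependence of such numbers on $n$ has been found in individual cases. Rodriguez and Wang \cite{RW} expressed the maximum likelihood degree of $c\times n$ matrices of rank at most two as a sum of exponentials in $n$. For $c=3$ it is $2^{n+1}-6$, as conjectured in \cite{HRS}. We know of no result on these numbers that applies to arbitrary invariant filtrations.

There are two obstacles to using Hilbert series here. First, polar degrees are not constant in flat families, so one cannot replace the given ideals by initial ideals. Second, conormal varieties do not form an invariant chain. Already for the line $x_1=\cdots=x_n$, the conormal vectors are defined by $\xi_1+\cdots+\xi_n=0$, and this equation is lost when a coordinate is deleted.

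We show that rationality holds nevertheless. Let $\delta_k(Z_n)$ be the degree of the $k$-dimensional polar variety of $Z_n$. For every invariant filtration over $\C$ we prove
\[
\sum_{n\ge 1,\,k\ge 0}\delta_k(Z_n)\cdot s^nt^k=\frac{g(s,t)}{\prod_{j}[1-s\cdot f_j(t)]},
\]
where $g\in\Z[s,t]$ and the finitely many polynomials $f_j$ have non-negative integer coefficients. The varieties may be singular and reducible, and all their components are counted. Our main result, Theorem \ref{thm:main}, is more general. It allows one to replace the linear functions that define polar varieties by any general objective function that is a sum of functions of the single columns.

It follows that the generic Euclidean distance degree of $Z_n$ has the form
\[
p_1(n)+p_2(n)2^n+\cdots+p_b(n)b^n\qquad (n\gg0)
\]
with polynomials $p_j$. The same is true for the maximum likelihood degree if $Z_n$ is stable under scaling each column (Corollary \ref{cor:ML}). Thus the shape of the formula in \cite{RW} persists for all ranks, and for all latent class and hierarchical models with one growing variable. Without the assumption on scaling, the statement about maximum likelihood degrees fails even for toric varieties (Example \ref{ex:sharp}). Our results concern the reduced varieties in characteristic zero, and we do not give closed formulas for the polynomials $f_j$.

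The proof has two steps. We first partition all the varieties $Z_n$ into fiber products over finitely many bases. Product structures of this kind were used by Draisma, Eggermont, and Farooq \cite{DEF} to count components; our construction tracks linear spans, as is customary for weighted automata. On such a fiber product the critical equations consist of conditions on single columns and a fixed number of sums over all columns. The main new idea is to record the summands as a point of a Grassmannian instead of adding them. This restores the compatibility with deleting columns, and the vanishing of the sums becomes a general Schubert condition. Now Gr\"obner degenerations do apply. We read off intersection numbers from multidegrees in the manner of \cite{KM}, and we count with formal languages as in \cite{KLS}.

Section \ref{sec:prelim} introduces chains and polar numbers. The partition into fiber products is constructed in Section \ref{sec:decomp}, where we also treat Euler characteristics. Section \ref{sec:mon} contains a counting lemma for monomial ideals. The main theorem is proved in Section \ref{sec:polar} and applied in Section \ref{sec:cons}. The facts about words that we need are collected in the appendix.

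\section{Preliminaries}\label{sec:prelim}

Varieties are reduced and quasi-projective over $\C$. They need not be irreducible or equidimensional. We write $\N$ and $\N_0$ for the positive and the non-negative integers, and $[n]=\{1,\ldots,n\}$.

Let $X_n=\{x_{l,j}\mid l\in[c],\ j\in[n]\}$. Following \cite{NR}, let $\Inc^i_{m,n}$ be the set of strictly increasing maps $\pi:\N\to\N$ that fix $1,\ldots,i$ and satisfy $\pi(m)\le n$. They act on the column index $j$. Ideals $I_n\subset\C[X_n]$ form an \emph{$\Inc^i$-invariant filtration} if $\pi(I_m)\subset I_n$ for all such $\pi$ and all $m\le n$. Filtrations that are invariant under the symmetric groups are a special case.

\begin{defn}
Let $Y$ be an affine variety. An \emph{$\Inc^i$-invariant chain in $Y$} is a sequence $\Zc=(Z_n)_{n\in\N}$ of closed subvarieties $Z_n\subset Y^n$ such that $(x_{\pi(1)},\ldots,x_{\pi(m)})\in Z_m$ whenever $(x_1,\ldots,x_n)\in Z_n$ and $\pi\in\Inc^i_{m,n}$.
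\end{defn}

The zero sets of an invariant filtration form a chain in $\A^c$. Conversely, after choosing a closed embedding $Y\subset\A^c$, the vanishing ideals of a chain form an invariant filtration. Every such filtration stabilizes, that is, $I_n$ is generated by $\Inc^i_{m,n}(I_m)$ for $n\ge m\gg0$ (see \cite{HS} and \cite[Section 5]{NR}). Hence there are an integer $m>i$ and a finite set $F\subset\C[X_m]$ such that, for $n\ge m$, the variety $Z_n\subset Y^n$ is defined by
\begin{equation}\label{eq:stable}
f(x_1,\ldots,x_i,x_{j_{i+1}},\ldots,x_{j_m})=0\qquad(f\in F,\ \ i<j_{i+1}<\cdots<j_m\le n).
\end{equation}

We next define the numbers to be studied. Let $T$ be a smooth variety with a morphism $\varphi$ to an affine space. Let $D$ be a vector space of dimension $M$, and let $u\mapsto\alpha_u$ be a linear map from $D$ to the regular $1$-forms on $T$. Assume that the forms $\alpha_u$ span every cotangent space. Then the \emph{critical correspondence}
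\[
\Ec=\{(x,u)\in T\times D\mid \alpha_u(x)=0\}
\]
is a vector bundle over each component of $T$, and it has pure dimension $M$.

\begin{defn}
Choose a general affine subspace $\Lambda$ of codimension $k$ in the target of $\varphi$ and a general affine subspace $\Lambda'\subset D$ of dimension $k$. The \emph{$k$-th polar number} of $T$ is
\[
\delta_k(T)=\#\{(x,u)\in\Ec\mid\varphi(x)\in\Lambda,\ u\in\Lambda'\}.
\]
It is zero if no such subspaces exist. We set $P(T;t)=\sum_k\delta_k(T)t^k$. For a singular variety we use its regular locus.
\end{defn}

In particular, $\delta_0(T)$ is the number of zeros of a general form $\alpha_u$. The numbers $\delta_k$ are the bidegrees of $\Ec$, as considered in \cite{HuS} for logarithmic forms and in \cite{MRWW} for constant forms.

\begin{rem}\label{rem:polar}
(i) By Kleiman's transversality theorem \cite{Kl}, the intersection defining $\delta_k(T)$ is finite and reduced, and it avoids any given nowhere dense closed subset of $\Ec$. So $P(T;t)$ is additive over irreducible components and does not change when $T$ is replaced by a dense open subset.

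(ii) Pulling back along a finite \'etale map of degree $e$ multiplies $P$ by $e$.

(iii) Replacing $D$ by a vector space that surjects onto it does not change $P$. Indeed, if $k\le\dim T$, then $k\le M$, and a general $k$-dimensional affine subspace maps isomorphically onto a general one. If $k>\dim T$, then $\varphi^{-1}(\Lambda)$ is empty.
\end{rem}

Finally, let $\Sigma$ be a finite set and $\Sigma^*$ the set of words over $\Sigma$. The length of $w$ is denoted by $|w|$. We call a subset of $\Sigma^*$ \emph{hereditary} if it is closed under deleting letters.

\begin{defn}
A function $\Phi:\Sigma^*\to\Q(t)$ is \emph{triangular} if there are a row vector $\lambda$, a column vector $\lambda'$, and upper triangular matrices $\mu(a)$, $a\in\Sigma$, over $\Q(t)$ such that all diagonal entries of the $\mu(a)$ lie in $\N_0[t]$ and
\[
\Phi(w_1\cdots w_n)=\lambda\,\mu(w_1)\cdots\mu(w_n)\,\lambda'
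\]
for all words. A set of words is triangular if its indicator function is.
\end{defn}

\section{Decompositions into Fiber Products}\label{sec:decomp}

In this section we fix an $\Inc^i$-invariant chain $\Zc$ in $Y$, together with $m$ and $F$ as in \eqref{eq:stable}. We regard points of $Y^n$ as words with letters in $Y$.

\begin{prop}\label{prop:pivots}
There are constructible sets $B^r\subset Y^r$ for $r\ge i$, almost all empty, and constructible sets $Y^{r,l}\subset B^r\times Y$ for $i\le l\le r$, with the following property. For $n\ge m$, the points of $Z_n$ are exactly the words of length $n$ of the form
\begin{equation}\label{eq:word}
b_1\cdots b_i\;y^{(i)}\,b_{i+1}\,y^{(i+1)}\cdots b_r\,y^{(r)},
\end{equation}
where $b=(b_1,\ldots,b_r)\in B^r$ and each $y^{(l)}$ is a possibly empty word with letters in the fiber $Y^{r,l}_b$. Each point of $Z_n$ has only one such expression.
\end{prop}

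\begin{proof}
Consider a word $x=x_1\cdots x_n$ with $n\ge i$. For $i\le k\le m$, let $W_k(x)$ be the linear span of the polynomials
\[
f(x_1,\ldots,x_i,x_{j_{i+1}},\ldots,x_{j_k},\,\cdot\,,\ldots,\,\cdot\,)\qquad(f\in F,\ \ i<j_{i+1}<\cdots<j_k\le n)
\]
in the remaining $m-k$ columns. It lies in a finite-dimensional space that does not depend on $x$. Put $W(x)=(W_i(x),\ldots,W_m(x))$. If $n\ge m$, then $x\in Z_n$ if and only if $W_m(x)=0$. For $y\in Y$ one has $W_i(xy)=W_i(x)$ and
\[
W_k(xy)=W_k(x)+\{g(y,\cdot\,,\ldots,\cdot)\mid g\in W_{k-1}(x)\}\qquad(k>i).
\]
Thus appending a letter can only enlarge the spaces, and $W(xy)$ depends only on $W(x)$ and $y$.

Call a position $j$ a \emph{pivot} of $x$ if $j\le i$ or $W(x_1\cdots x_j)\ne W(x_1\cdots x_{j-1})$. Each pivot $j>i$ increases $\sum_k\dim W_k$, so the number of pivots is bounded. Let $B^r$ be the set of words $b$ of length $r$ with $W_m(b)=0$ in which every position is a pivot, and set
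\[
Y^{r,l}=\{(b,y)\in B^r\times Y\mid W(b_1\cdots b_l\,y)=W(b_1\cdots b_l)\}.
\]
These sets are given by rank conditions, so they are constructible. By the recursion, deleting a letter in a non-pivot position does not change the later values of $W$. Hence the expression \eqref{eq:word} holds precisely when $W_m(x)=0$ and the letters $b_l$ occupy the pivots of $x$.
\end{proof}

This already determines the topological Euler characteristics.

\begin{cor}\label{cor:euler}
The series $\sum_n\chi(Z_n)s^n$ is a rational function whose denominator is a product of factors $1-ks$ with $k\in\Z$.
\end{cor}

\begin{proof}
The functions $b\mapsto\chi(Y^{r,l}_b)$ are constructible, and Euler characteristics can be computed by integrating over fibers \cite{Mac}. Thus, up to a polynomial, the series equals
\[
\sum_r s^r\int_{B^r}\prod_{l=i}^r\frac{1}{1-\chi(Y^{r,l}_b)\,s}\;d\chi(b).
\]
Each integrand takes only finitely many values, so this is a finite sum.
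\end{proof}

For polar numbers we need smooth and irreducible pieces. We can partition each $B^r$ into finitely many smooth, irreducible, affine, locally closed subvarieties $B_0$ such that the following holds.
\begin{itemize}
\item[(a)] The cotangent bundle of $B_0$ is trivial.
\item[(b)] The part of each $Y^{r,l}$ over $B_0$ is a finite disjoint union of locally closed subvarieties of $B_0\times Y$ that are smooth over $B_0$. We call them \emph{strata}.
\item[(c)] There is a connected finite \'etale cover $B\to B_0$ such that every connected component of the pullback of a stratum to $B$ maps onto $B$ with irreducible fibers.
\end{itemize}
Indeed, over the function field of an irreducible locally closed subset of $B^r$, partition the generic fibers of the $Y^{r,l}$ into smooth locally closed sets. Their components become geometrically irreducible over a finite field extension. All this spreads out over a dense open subset (see \cite[9.7.7]{EGA}), and one concludes by noetherian induction.

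We refer to $B_0$ with these data as a \emph{cell}, and we write $e$ for the degree of $B\to B_0$. Index the components in (c) that come from $Y^{r,l}$ by a finite set $\Sigma_l$. Let $\Sigma$ be the disjoint union of $\Sigma_i,\ldots,\Sigma_r$, and let $Y_a\subset B\times Y$ be the component with index $a\in\Sigma$. For $w=w_1\cdots w_n\in\Sigma^*$ the variety
\[
Y_w=Y_{w_1}\times_B\cdots\times_BY_{w_n}
\]
is smooth and irreducible. It equals $B$ if $w$ is empty.

Call $w$ \emph{sorted} if $w\in\Sigma_i^*\cdots\Sigma_r^*$. In this case, arranging the coordinates as in \eqref{eq:word} gives a map $\iota_w:Y_w\to Y^{r+n}$. Let $Y'_j$ be the stratum belonging to $w_j$, and regard $Y'_w=Y'_1\times_{B_0}\cdots\times_{B_0}Y'_n$ in the same way as a smooth locally closed subvariety of $Y^{r+n}$. Then $\iota_w$ is finite \'etale onto a connected component of $Y'_w$. We say that a sorted word $w$ is \emph{open} if the closure of $\iota_w(Y_w)$ is an irreducible component of $Z_{r+n}$.

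\begin{lem}\label{lem:open}
For each cell, the set of open words differs from a triangular set in only finitely many words.
\end{lem}

\begin{proof}
Let $w$ be sorted of length $n\ge1$, and let $\eta_w$ be the generic point of $\iota_w(Y_w)$. For $j\in[n]$, let $p_j:Y^{r+n}\to Y^r\times Y$ be the projection to the positions of $b_1,\ldots,b_r$ and the position that belongs to $w_j$. Put
\[
C_j=Z_{r+n}\setminus p_j^{-1}\bigl(\overline{Y'_j}\bigr),
\]
and call the pair $(w,j)$ \emph{bad} if $\eta_w\in\overline{C_j}$.

Assume $r+n\ge m$. We claim that $w$ is open if and only if no pair $(w,j)$ is bad. If $w$ is open, then $Z_{r+n}$ agrees with $\iota_w(Y_w)$ near $\eta_w$, so no pair is bad. Conversely, suppose no pair is bad. Then a neighborhood of $\eta_w$ in $Z_{r+n}$ lies in all the sets $p_j^{-1}(\overline{Y'_j})$. As $Y'_j$ is open in its closure and contains $p_j(\eta_w)$, a smaller neighborhood lies in $\bigcap_jp_j^{-1}(Y'_j)=Y'_w$. Since $\eta_w$ is the generic point of a component of $Y'_w$, the word $w$ is open.

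Now let $(w,j)$ be any bad pair, and obtain $(w',j')$ by deleting a letter other than $w_j$. The corresponding projection omits a position larger than $i$. So it maps $Z_{r+n}$ into $Z_{r+n-1}$, and hence $C_j$ into $C_{j'}$. It maps $\eta_w$ to $\eta_{w'}$ because $Y_w\to Y_{w'}$ is surjective. By continuity, $(w',j')$ is bad. The sorted words form a hereditary set, so Lemma \ref{lem:tri}(a), (d), and (e) give the assertion.
\end{proof}

\section{Monomial Ideals Indexed by Words}\label{sec:mon}

Let $J$ be a monomial ideal in a polynomial ring $R$ in finitely many variables. Consider a vector $\mathbf e$ that assigns to each variable an element of $\N_0\cup\{\infty\}$. We call $\mathbf e$ \emph{standard} for $J$ if no monomial in $J$ has an exponent vector that is componentwise at most $\mathbf e$. Let $\tau(\mathbf e)$ be the set of variables with entry $\infty$. A standard vector satisfies $|\tau(\mathbf e)|\le\dim R/J$. We call it a \emph{top vector} if equality holds.

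Top vectors encode the standard pairs of maximal dimension in the sense of \cite{STV}. If $|\tau|=\dim R/J$, then the number of top vectors with $\tau(\mathbf e)=\tau$ is the length of $R/J$ localized at the prime generated by the variables outside $\tau$. Consequently, if $R$ is positively multigraded and $J$ is an initial ideal of a multigraded ideal $I$, then the multidegree of $R/I$ is
\begin{equation}\label{eq:multideg}
\sum_{\mathbf e\text{ top vector for }J}\ \ \prod_{x\notin\tau(\mathbf e)}\deg x
\end{equation}
(see \cite[Section 8.5]{MS}).

Now let $R_n$ be a polynomial ring whose variables consist of a fixed finite set $X^0$ and $n$ columns of $c'$ variables each. Let $\Sigma$ be a finite set. An \emph{embedding} of a word $v$ into a word $w$ is a strictly increasing map $\pi:[|v|]\to[|w|]$ with $w_{\pi(j)}=v_j$ for all $j$. It induces a map $R_{|v|}\to R_{|w|}$ that fixes $X^0$. We split a vector $\mathbf e$ for $R_n$ into its part $\mathbf e_0$ on $X^0$ and its columns $\mathbf e_1,\ldots,\mathbf e_n$.

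\begin{lem}\label{lem:top}
For each $w\in\Sigma^*$, let $J_w\subset R_{|w|}$ be a monomial ideal. Assume that $\pi(J_v)\subset J_w$ for every embedding $\pi$ of $v$ into $w$, and that $\dim R_{|w|}/J_w=A|w|+A_0$ with constants $A,A_0$. Then:
\begin{itemize}
\item[(a)] There is a finite set $E\subset\N_0\cup\{\infty\}$ that contains all entries of all top vectors of all the ideals $J_w$.
\item[(b)] Fix $\mathbf e_0$. The words $(w_1,\mathbf e_1)\cdots(w_n,\mathbf e_n)$ over $\Sigma\times E^{c'}$ such that $(\mathbf e_0,\ldots,\mathbf e_n)$ is a top vector for $J_{w_1\cdots w_n}$ form a triangular set.
\end{itemize}
\end{lem}

\begin{proof}
(a) Encode a word $w$ together with a monomial of $R_{|w|}$ as an element of $\N_0^{X^0}\times(\Sigma\times\N_0^{c'})^*$. By the lemmas of Dickson and Higman \cite{Hig}, this set is well-partially-ordered by divisibility after an embedding. So the pairs whose monomial lies in $J_w$ have finitely many minimal elements. By the assumption on embeddings, there is thus an integer $d$ such that every $J_w$ is generated by monomials with all exponents at most $d$. A finite entry of size at least $d$ in a standard vector can be replaced by $\infty$, and the vector remains standard. Therefore top vectors have entries in $E=\{0,\ldots,d-1,\infty\}$.

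(b) The words that give standard vectors together with $\mathbf e_0$ form a hereditary set $\Lc$. Define the \emph{excess} of a letter $(a,\mathbf e_j)$ as $|\tau(\mathbf e_j)|-A$, and the excess of a word as the sum over its letters. Every word in $\Lc$ has excess at most $A_1=A_0-|\tau(\mathbf e_0)|$, and the words in question are those of excess $A_1$. Such a word has no letter of negative excess, since deleting that letter would violate the bound.

Let $\Lc_1\subset\Lc$ consist of the words without letters of negative excess, and let $\Lc_2\subset\Lc_1$ consist of those of excess less than $A_1$. Both sets are hereditary, and our set is $\Lc_1\setminus\Lc_2$. Now apply Lemma \ref{lem:tri}(a) and (d).
\end{proof}

\section{Polar Series up to Symmetry}\label{sec:polar}

Fix an affine variety $Y$, a morphism $\varphi:Y\to\A^p$, and a finite-dimensional space $U$ of regular $1$-forms on $Y$ that spans every cotangent space. On $Y^n$ we use the morphism $\varphi^n:Y^n\to\A^{pn}$ and the forms
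\[
\alpha_u=\mathrm{pr}_1^*u_1+\cdots+\mathrm{pr}_n^*u_n,\qquad u=(u_1,\ldots,u_n)\in U^n.
\]
They span all cotangent spaces of $Y^n$. Hence polar numbers are defined for every subvariety of $Y^n$ and for every smooth variety with an unramified map to $Y^n$. The \emph{equivariant polar series} of a chain $\Zc$ in $Y$ is
\[
P_{\Zc}(s,t)=\sum_{n\ge1}P(Z_n;t)\,s^n=\sum_{n\ge1,\,k\ge0}\delta_k(Z_n)\cdot s^nt^k.
\]

\begin{thm}\label{thm:main}
Let $i\ge0$, and let $\Zc$ be an $\Inc^i$-invariant chain in $Y$. Then
\[
P_{\Zc}(s,t)=\frac{g(s,t)}{\prod_{j=1}^{\ell}[1-s\cdot f_j(t)]},
\]
where $\ell\in\N_0$, \ $g(s,t)\in\Z[s,t]$, and each $f_j(t)\in\N_0[t]$ has degree at most $p$.
\end{thm}

We first treat a single cell. For any $w\in\Sigma^*$, the natural map $Y_w\to Y^r\times Y^{|w|}$ is unramified, so $P(Y_w;t)$ is defined. If $w$ is sorted, this map differs from $\iota_w$ by a permutation of the factors, which does not affect polar numbers.

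\begin{prop}\label{prop:cell}
For each cell, the function $w\mapsto P(Y_w;t)$ on $\Sigma^*$ is triangular.
\end{prop}

\begin{proof}
Put $\beta=\dim B$ and $\rho=\dim U$. Using a trivialization, we identify all cotangent spaces of $B$ with $\C^\beta$. Let $w$ be a word of length $n$.

\emph{Step 1: The critical equations.}
Write down a basis of $U^r$ twice. This gives a list of $q=2r\rho$ vectors and a surjection $\C^q\to U^r$. The vectors of the list pull back to forms $\theta_1,\ldots,\theta_q:B\to\C^\beta$. These span $\C^\beta$ at each point because $B\to Y^r$ is unramified. By Remark \ref{rem:polar}(iii), we may compute $P(Y_w;t)$ with the space $D=\C^q\times U^n$ of dimension $M=q+\rho n$. Let $\Ec\subset Y_w\times D$ be the critical correspondence.

For $a\in\Sigma$, let $L_a\subset Y_a\times U$ consist of the pairs $(y,u)$ such that $u$ vanishes on the tangent space at $y$ to the fiber of $Y_a\to B$. These fibers are smooth subvarieties of $Y$. So $L_a$ is a vector bundle over $Y_a$, and $\dim L_a=\beta+\rho$. If $(y,u)\in L_a$, then the covector that $u$ induces on $Y_a$ at $y$ is the pullback of a unique covector $\omega(y,u)\in\C^\beta$ on $B$. The map $\omega$ is a morphism and is linear in $u$. Define
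\[
L_w=(\C^\times)^q\times(L_{w_1}\times_B\cdots\times_BL_{w_n}).
\]
This is a smooth irreducible variety of dimension $\beta+M$. To a point with coordinates $v\in(\C^\times)^q$, $b\in B$, and $(y_j,u_j)\in L_{w_j}$ we attach the matrix
\[
\gamma=\bigl(v_1\theta_1(b),\ldots,v_q\theta_q(b),\ \omega(y_1,u_1),\ldots,\omega(y_n,u_n)\bigr)
\]
with $\beta$ rows and $\nu=q+n$ columns. It has rank $\beta$ everywhere.

The form given by $(v,u)\in D$ vanishes at a point of $Y_w$ if and only if each $u_j$ vanishes along the fiber and the induced covectors on $B$ add up to zero. Hence the subset of $L_w$ defined by $\gamma\cdot(1,\ldots,1)^T=0$ is the open part of $\Ec$ where all $v_l$ are non-zero. This part is dense in $\Ec$. Indeed, one may add any number to a coordinate $v_l$ and subtract it from the coordinate of the second copy of the same basis vector.

The torus $(\C^\times)^\nu$ acts on $L_w$ by scaling $v_1,\ldots,v_q,u_1,\ldots,u_n$. It scales the columns of $\gamma$, acts linearly on $D$, and does not move the underlying point of $Y_w$. If $z\in\C^\nu$, $\Lambda$, and $\Lambda'$ are general, then so is the pair $(\Lambda,z\Lambda')$. By Remark \ref{rem:polar}(i), for $0\le k\le M$ the number $\delta_k(Y_w)$ therefore counts the points of $L_w$ with
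\begin{equation}\label{eq:conditions}
\varphi^{r+n}(b,y_1,\ldots,y_n)\in\Lambda,\qquad(v,u)\in\Lambda',\qquad\gamma\cdot z=0.
\end{equation}

\emph{Step 2: An intersection number.}
Embed $B$ and all the $Y_a$ as locally closed subvarieties of one projective space $\PP^N$. Set
\[
\mathbf P=(\PP^N)^{n+1}\times\PP^{p(r+n)}\times\PP^M\times\Gr(\beta,\nu),
\]
and map $L_w$ to $\mathbf P$ by
\[
\bigl(b,y_1,\ldots,y_n;\ \ [1:\varphi^{r+n}];\ \ [1:v:u];\ \ \text{row space of }\gamma\bigr).
\]
This morphism is injective, so it is birational onto the closure $G_w$ of its image. Let $\kappa_0,\ldots,\kappa_n,h,h'$ be the hyperplane classes of the projective factors. Let $a_1,\ldots,a_\beta$ be the Chern roots of the dual tautological bundle $\Sc^\vee$ on the Grassmannian. The condition $\gamma\cdot z=0$ defines a general translate of a Schubert variety of class $c_\beta(\Sc^\vee)=a_1\cdots a_\beta$. Kleiman's theorem, applied to \eqref{eq:conditions}, gives
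\begin{equation}\label{eq:int}
\delta_k(Y_w)=\int_{\mathbf P}[G_w]\cdot h^k\,(h')^{M-k}\,a_1\cdots a_\beta\qquad(0\le k\le M).
\end{equation}
If $\beta=0$, the Grassmannian is a point, and all products over the $a_l$ are empty.

Put $\Delta=\prod_{l<l'}(a_l-a_{l'})$. Among the Schur polynomials in $a_1,\ldots,a_\beta$ of degree $\beta(\nu-\beta)$, the polynomial $(a_1\cdots a_\beta)^{\nu-\beta}$ represents a point of $\Gr(\beta,\nu)$, and all others represent zero \cite[Section 14.7]{Ful}. By the bialternant formula, the integral over $\mathbf P$ of a polynomial $\Psi$ of top degree, symmetric in the $a_l$, is thus the coefficient of
\begin{equation}\label{eq:coefficient}
(\kappa_0\cdots\kappa_n)^N\,h^{p(r+n)}\,(h')^M\prod_{l=1}^\beta a_l^{\nu-l}\qquad\text{in }\Psi\cdot\Delta.
\end{equation}

\emph{Step 3: Passing to initial ideals.}
Let $R_n$ be the polynomial ring in the homogeneous coordinates of the $n+3$ projective factors and the entries of a $\beta\times\nu$ matrix. Give the former the degrees $\kappa_0,\ldots,\kappa_n,h,h'$, and give the entries in row $l$ the degree $a_l$. The variety $\mathbf P$ is the quotient of an open subset of $\operatorname{Spec}R_n$ by a free action of $(\C^\times)^{n+3}\times\GL_\beta$. Let $I_w\subset R_n$ be the ideal of the closure of the preimage of $G_w$. The multidegree of $R_n/I_w$ is the equivariant class of this closure, and so it represents $[G_w]$ (see \cite{EG, KM}). Moreover,
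\begin{equation}\label{eq:dim}
\dim R_n/I_w=\beta+M+(n+3)+\beta^2=(\rho+1)n+(q+3+\beta+\beta^2).
\end{equation}

We arrange the variables as in Section \ref{sec:mon}. The $j$-th column consists of the $N+1$ variables of degree $\kappa_j$, the $p$ variables belonging to $\varphi(y_j)$, the $\rho$ variables belonging to $u_j$, and column $q+j$ of the matrix. The remaining variables form a set $X^0$ that does not depend on $n$.

Let $\pi$ be an embedding of a word $w'$ into $w$. Forgetting the unused pairs $(y_j,u_j)$ maps $L_w$ to $L_{w'}$. On the coordinates just introduced, this map deletes the corresponding columns of variables, and this is compatible with the group actions. Hence $\pi(I_{w'})\subset I_w$. Order the variables column by column, starting with $X^0$ and using the same order within each column. Let $J_w$ be the lexicographic initial ideal of $I_w$. Since $\pi$ preserves this order, $\pi(J_{w'})\subset J_w$. By \eqref{eq:dim}, Lemma \ref{lem:top} applies to the ideals $J_w$.

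\emph{Step 4: Counting top vectors.}
For a top vector $\mathbf e$ of $J_w$, let $\tau_{\kappa_j},\tau_h,\tau_{h'}$, and $\tau_l$ be the numbers of variables in $\tau(\mathbf e)$ of degree $\kappa_j,h,h'$, and $a_l$, respectively. Let $\varepsilon(\tau_1,\ldots,\tau_\beta)$ be the coefficient of $\prod_la_l^{\tau_l-l-1}$ in $\Delta$. Substitute \eqref{eq:multideg} into \eqref{eq:int} and use \eqref{eq:coefficient}. Then $\mathbf e$ contributes $\varepsilon(\tau_1,\ldots,\tau_\beta)$ to $\delta_k(Y_w)$ if
\[
\tau_{\kappa_0}=\cdots=\tau_{\kappa_n}=1,\qquad\tau_h=k+1,\qquad\tau_{h'}=M-k+1,
\]
and it contributes zero otherwise.

The function $\varepsilon$ does not depend on $n$. It is non-zero at only finitely many tuples, and each of them satisfies $\sum_l\tau_l=\beta^2+\beta$. For such a tuple, the conditions $\tau_{\kappa_j}=1$ and Equation \eqref{eq:dim} already force $\tau_h+\tau_{h'}=M+2$. Since $\tau_{h'}\le M+1$, we obtain
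\begin{equation}\label{eq:count}
P(Y_w;t)=\sum_{\mathbf e}\varepsilon(\tau_1,\ldots,\tau_\beta)\cdot t^{\tau_h-1},
\end{equation}
where $\mathbf e$ runs over the top vectors of $J_w$ with all $\tau_{\kappa_j}=1$ and $\tau_{h'}\ge1$.

By Lemma \ref{lem:top}(a), there are finitely many choices for $\mathbf e_0$. Fix one with $\tau_{\kappa_0}=1$, and fix one of the finitely many relevant tuples $(\tau_1,\ldots,\tau_\beta)$. View $w$ and the remaining part of $\mathbf e$ as a word over $\Sigma\times E^{c'}$. Each condition on this word defines a triangular set:
\begin{itemize}
\item Being a top vector does so by Lemma \ref{lem:top}(b).
\item The conditions $\tau_{\kappa_j}=1$ for $j\ge1$ only restrict the alphabet, so they define a hereditary set.
\item Prescribing $\tau_l$ defines the difference of two nested hereditary sets, since any upper bound on $\tau_l$ is hereditary.
\item The condition $\tau_{h'}\ge1$ defines the complement of a hereditary set.
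\end{itemize}
The weight $t^{\tau_h-1}$ is a fixed power of $t$ times a product over the letters of powers $t^k$ with $0\le k\le p$. Now Lemma \ref{lem:tri}(a)--(d) shows that \eqref{eq:count} is a triangular function of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge m$. By Proposition \ref{prop:pivots}, the distinct sets $\iota_w(Y_w)$, taken over all cells and all sorted words of length $n-r$, partition $Z_n$ into smooth irreducible locally closed subsets. Each irreducible component of $Z_n$ is the closure of exactly one of them. This subset comes from a unique cell, and the degrees of the maps $\iota_w$ that have it as their image add up to the degree $e$ of $B\to B_0$. Remark \ref{rem:polar} yields
\[
P(Z_n;t)=\sum_{\text{cells}}\ \frac1e\sum_{\substack{w\text{ open}\\ |w|=n-r}}P(Y_w;t).
\]
There are finitely many cells. By Lemma \ref{lem:open}, Proposition \ref{prop:cell}, and Lemma \ref{lem:tri}(a) and (f), there are $f_1,\ldots,f_\ell\in\N_0[t]$ such that
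\[
g(s,t)=P_{\Zc}(s,t)\cdot\prod_j[1-s\cdot f_j(t)]
\]
is a polynomial in $s$. Its coefficients are in $\Z[t]$ because this is true for $P_{\Zc}$.

It remains to bound the degrees. The $f_j$ are diagonal entries of matrices formed by direct sums, Kronecker products, and sums. In each product that we used, only the weight $t^{\tau_h-1}$ has non-constant diagonal entries, and these have degree at most $p$.
\end{proof}

\section{Consequences for Graded Ideals and Statistical Models}\label{sec:cons}

We say that a sequence $(d_n)$ has \emph{exponential polynomial growth} if there are polynomials $p_1,\ldots,p_b$ over $\Q$ such that $d_n=\sum_{j=1}^bp_j(n)j^n$ for all $n\gg0$. A non-negative sequence of this kind is either eventually zero, or there are $b\in\N$ and $L\in\N_0$ such that $d_n/(b^nn^L)$ tends to a positive rational number. This is the type of asymptotic behavior found in \cite{NR} for the degree.

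\begin{cor}\label{cor:growth}
In the situation of Theorem \ref{thm:main}, fix $k\in\N_0$. The sequences $\delta_k(Z_n)$ and $P(Z_n;k)$ have exponential polynomial growth. In particular, this holds for the number of zeros of a general form $\alpha_u$ on the regular locus of $Z_n$.
\end{cor}

\begin{proof}
Their generating functions are rational. The denominators are products of factors $1-f_j(0)s$ and $1-f_j(k)s$, respectively. Since $f_j(0)$ and $f_j(k)$ are in $\N_0$, the claim follows from partial fractions.
\end{proof}

From now on, let $(I_n)_{n\in\N}$ be a filtration in the rings $\C[X_n]$ that is invariant under $\Inc^i$ or under the symmetric groups. Let $Z_n\subset\A^{cn}$ be the zero set of $I_n$.

Take $Y=\A^c$, the identity map $\varphi$, and the space $U$ of constant forms. Then the closure of $\Ec$ is the conormal variety of $Z_n$, and $\delta_k(Z_n)$ is the degree of the $k$-dimensional polar variety. For graded ideals these are the classical polar degrees of the projectivization. The \emph{generic Euclidean distance degree} is the number of critical points of $\sum\lambda_{l,j}(x_{l,j}-u_{l,j})^2$ on the regular locus, for general $\lambda$ and $u$.

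\begin{cor}\label{cor:polar}
The generating function of all polar degrees of the varieties $Z_n$ has the form stated in Theorem \ref{thm:main}, with $\deg f_j\le c$. The generic Euclidean distance degree of $Z_n$ has exponential polynomial growth.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm:main} for the data just described. For the second, apply Corollary \ref{cor:growth} to the span of the forms $dx_l$ and $x_l\,dx_l$ on $\A^c$.
\end{proof}

\begin{rem}
If $Z_n$ is a cone of pure dimension $d$, then its local Euler obstruction at the origin is $(-1)^dP(Z_n;-1)$ by \cite{LT}. As $\dim Z_n$ is eventually linear \cite{NR}, the Euler obstructions along a chain of equidimensional cones also have a rational generating function.
\end{rem}

\begin{ex}
(i) Let $Z_n=Z^n$ for a cone $Z\subset\A^c$. The conormal variety of $Z_n$ is the $n$-th power of that of $Z$. Hence $P_{\Zc}(s,t)=sf(t)/(1-sf(t))$ with $f(t)=P(Z;t)$.

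(ii) Let $Z_n$ consist of the $2\times n$ matrices of rank at most one. For $n\ge2$, the non-zero polar degrees of this cone over $\PP^1\times\PP^{n-1}$ are $\delta_{n-1}=\delta_{n+1}=n$ and $\delta_n=2n-2$. Therefore
\[
P_{\Zc}(s,t)=\frac{s(1+t)^2}{(1-st)^2}-\frac{2st}{1-st}-s.
\]
\end{ex}

Suppose now that the ideals are graded. Write $x_+$ and $u_+$ for the sums of all entries of matrices $x$ and $u$. The \emph{maximum likelihood degree} of $Z_n$ is the number of critical points of
\[
\sum u_{l,j}\log x_{l,j}-u_+\log x_+
\]
for general $u$, on the part of the regular locus of $\PP(Z_n)$ where $x_+\prod x_{l,j}\ne0$. We call $Z_n$ \emph{column-homogeneous} if it is stable under scaling each column separately.

\begin{cor}\label{cor:ML}
If all the varieties $Z_n$ are column-homogeneous, then their maximum likelihood degrees have exponential polynomial growth.
\end{cor}

\begin{proof}
Let $Y=(\C^\times)^c$, and consider on the regular locus of $Z_n\cap Y^n$ the form
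\begin{equation}\label{eq:poisson}
\sum_{l,j}u_{l,j}\frac{dx_{l,j}}{x_{l,j}}-dx_+.
\end{equation}
Pairing it with the Euler vector field shows that its zeros satisfy $x_+=u_+$. At points with $x_+=u_+$ it equals the differential of the log-likelihood function. So its number of zeros is the maximum likelihood degree. This much holds for any cone.

By assumption, scaling the columns by general numbers $z_1,\ldots,z_n$ is an automorphism of $Z_n\cap Y^n$. It fixes the logarithmic forms and turns $dx_+$ into $\sum_jz_j\sum_ldx_{l,j}$. Thus it turns \eqref{eq:poisson} into a general form $\alpha_u$ for the space $U$ spanned by $dx_1/x_1,\ldots,dx_c/x_c$ and $dx_1+\cdots+dx_c$. Apply Corollary \ref{cor:growth} to the chain $(Z_n\cap Y^n)_n$.
\end{proof}

\begin{ex}
Fix $r$ and $c_1,\ldots,c_d$, and put $c=c_1\cdots c_d$. Let $Z_n$ be the variety of $c_1\times\cdots\times c_d\times n$ tensors of border rank at most $r$. It is the closure of the cone over a latent class model. Deleting, permuting, or scaling slices in the last direction does not increase the border rank, so Corollary \ref{cor:ML} applies. The case $d=1$, $r=2$ is the one computed in \cite{RW}. In the same way, the corollary applies to every hierarchical model in which the number of states of one of its variables tends to infinity.
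\end{ex}

The proof of Proposition \ref{prop:cell} uses that each summand of $\alpha_u$ can be scaled separately. Our last example shows that this is needed.

\begin{ex}\label{ex:sharp}
Let $c=2$, write the columns as $(x_j,y_j)$, and let $Z_n$ be defined by
\[
x_1y_1=x_2y_2=\cdots=x_ny_n.
\]
These toric cones form a chain that is invariant under the symmetric groups, but they are not column-homogeneous. Denote the data by $(u_j,v_j)$. The form \eqref{eq:poisson} vanishes at a point of $Z_n$ with non-zero coordinates if and only if
\[
x_j-y_j=u_j-v_j\ \text{ for all }j\qquad\text{and}\qquad\sum_j(x_j+y_j)=\sum_j(u_j+v_j).
\]
Put $z_j=x_j+y_j$ and $d_j=u_j-v_j$. We have to count the points in a general fiber of the function $z_1+\cdots+z_n$ on the curve
\[
z_1^2-d_1^2=\cdots=z_n^2-d_n^2.
\]
Such a fiber avoids the finitely many points with $x_jy_j=0$, and its cardinality is the number of poles of the function. The curve meets the hyperplane at infinity transversally in the $2^{n-1}$ points $(\pm1:\cdots:\pm1)$. The function has a simple pole at such a point if the signs do not add up to zero, and it is regular there otherwise. Hence the maximum likelihood degree of $Z_n$ is
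\[
2^{n-1}\quad\text{if $n$ is odd},\qquad 2^{n-1}-\frac12\binom{n}{n/2}\quad\text{if $n$ is even}.
\]
Its generating function differs from $-\frac12(1-4s^2)^{-1/2}$ by a rational function, so it is not rational. The drop for even $n$ is an instance of the dependence of toric maximum likelihood degrees on scalings studied in \cite{ABB}.
\end{ex}

\appendix
\section{}

We verify the properties of triangular functions used above. The constructions are the usual ones for weighted automata. The point is that they preserve triangular form.

\begin{lem}\label{lem:tri}
Let $\Sigma$ be a finite set.
\begin{itemize}
\item[(a)] Pointwise products and $\Q(t)$-linear combinations of triangular functions are triangular.
\item[(b)] Let $\Sigma'\to\Sigma$ be a map of finite sets, and let $\Phi$ be triangular on $(\Sigma')^*$. Then $w\mapsto\sum_{w'\mapsto w}\Phi(w')$ is triangular on $\Sigma^*$.
\item[(c)] For any map $k:\Sigma\to\N_0$, the function $w\mapsto\prod_jt^{k(w_j)}$ is triangular.
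\item[(d)] Every hereditary set is triangular.
\item[(e)] Suppose that some pairs $(w,j)$ with $w\in\Sigma^*$ and $j\in[|w|]$ are called bad, and that a bad pair remains bad when a letter other than $w_j$ is deleted. Then the set of words that occur in no bad pair is triangular.
\item[(f)] If $\Phi$ is triangular, then $\sum_w\Phi(w)s^{|w|}$ is the quotient of an element of $\Q(t)[s]$ by a product of factors $1-s\cdot f_j(t)$ with $f_j\in\N_0[t]$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take Kronecker products and direct sums of the matrices. For (b), assign to $a\in\Sigma$ the sum of the matrices of its preimages. For (c), use $1\times1$ matrices. The series in (f) equals $\lambda(1-s\sum_a\mu(a))^{-1}\lambda'$, so one can take for the $f_j$ the diagonal entries of $\sum_a\mu(a)$.

(d) Let $\Lc$ be hereditary. By Higman's lemma, it is defined by finitely many forbidden subsequences, so it is a regular language \cite{Hai}. Hence there are only finitely many sets of the form
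\[
u^{-1}\Lc=\{x\mid ux\in\Lc\}\qquad\text{or}\qquad\Lc v^{-1}=\{x\mid xv\in\Lc\}.
\]
Use the sets $u^{-1}\Lc$ as states, and let a letter $a$ send $u^{-1}\Lc$ to $(ua)^{-1}\Lc$. Start at $\Lc$, and accept at the states that contain the empty word. This automaton recognizes $\Lc$. Since $(ua)^{-1}\Lc\subset u^{-1}\Lc$, its $0/1$ transition matrices are upper triangular for a suitable ordering of the states.

(e) Let $\bar\Sigma$ be a second copy of $\Sigma$, and encode a pair $(w,j)$ by replacing $w_j$ with $\bar w_j$. Let $\Lc\subset(\Sigma\sqcup\bar\Sigma)^*$ be the set of all subsequences of the codes of bad pairs. It is hereditary. By assumption, its words with exactly one barred letter are the codes of the bad pairs. For $u,v\in\Sigma^*$ and $a\in\Sigma$, whether $u\bar av$ lies in $\Lc$ depends only on $u^{-1}\Lc$, $a$, and $\Lc v^{-1}$.

Take the finitely many pairs $(u^{-1}\Lc,\Lc v^{-1})$ with $u,v\in\Sigma^*$ as states. Allow a transition with label $a$
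\[
\text{from }\bigl(u^{-1}\Lc,\ \Lc(av)^{-1}\bigr)\text{ to }\bigl((ua)^{-1}\Lc,\ \Lc v^{-1}\bigr)\qquad\text{whenever }u\bar av\notin\Lc.
\]
Initial states are those with first entry $\Lc$, and final states are those with second entry $\Lc$. On an accepting path labeled by $w$, the first entries are determined from left to right and the second entries from right to left. So there is exactly one such path if $w$ occurs in no bad pair, and there is none otherwise. Along a transition the first entry can only shrink and the second can only grow. Thus the $0/1$ transition matrices are again upper triangular for a suitable ordering of the states.
\end{proof}

\end{document}
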